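\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\bess}{\operatorname{Bess}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{The Hopf operad of forests of binary trees\\
  and exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A short proof is given of Chapoton's theorem on the Hopf operad of
  forests of binary trees, including the formulas for the coproduct
  and the dual product. Forests are realized as products of primitive
  elements in an exterior algebra.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article is about the Bessel operad, introduced by Chapoton in
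\cite{bessel}. His theorem says that this operad has a basis indexed
by forests of leaf-labeled rooted binary trees, that it is a
cocommutative Hopf operad, and that the coproduct of a forest is an
explicit sum over the subsets of its inner vertices, governed by a
partial order on forests.

The original proof obtains the basis from Markl's theory of
distributive laws \cite{markl} and carries it through a suspension and
a change of orientations. The coproduct is then checked against the
relations. The explicit formula is proved by a recursion, with
separate computations of orientations for trees and for forests.

Here one works in the exterior algebra on symbols $y_{i,j}=-y_{j,i}$
indexed by pairs of leaves. An inner vertex $v$ gives the sum $y_v$ of
the $y_{i,j}$ with $i$ in its first branch and $j$ in its second
branch, and a forest is the product of its $y_v$. Composition becomes
a linear substitution, so it is compatible with the usual coproduct of
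exterior algebras. The explicit formula, signs included, is the
expansion of
\begin{equation*}
  \prod_v (y_v\otimes 1+1\otimes y_v).
\end{equation*}
Two elementary lemmas are needed, one to show that forests are
linearly independent and one to expand a partial product of the $y_v$.
No result of \cite{bessel} or of the theory of distributive laws is
used. The first question of \cite{bessel}, on generators of the dual
algebras, is answered along the way.

The ambient operad is a variant, with other signs, of Kontsevich's
operad of graphs \cite{kontsevich}, which is known to contain the
Gerstenhaber operad \cite{dolgrogers}. The expansion of a forest into
graphs is the analog of Sinha's pairing \cite{sinha}. The closest
earlier work is \cite{ram}, where Chapoton maps a larger operad to the
dual of a cooperad of algebras on similar symbols, and conjectures
that this is an isomorphism. On the Bessel operad, whose Hopf
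structure he takes from \cite{bessel}, this is essentially the map
used below. The corresponding suboperads for even symmetric edges are
studied in \cite{agkt}. In that setting, the independence of trees is
a form of a theorem of Bergeron and Loday \cite{bergloday}, see also
\cite{dotsenko}. What is contributed here is a direct proof of
independence, and the deduction of the whole theorem from the
embedding.

The first section introduces the operad of exterior algebras and the
elements attached to forests. Their span is identified with the Bessel
operad in the second section. The third section deals with the
coproduct and the fourth with the dual algebras. Chapoton's theorem
consists of Propositions \ref{basis}, \ref{action}, \ref{hopf},
\ref{formula} and \ref{dual}.

\section{An operad of exterior algebras}

Vector spaces are graded and over $\QQ$, and tensor products obey the
Koszul rule. Operads are indexed by non-empty finite sets. For a
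binary operation $\mu$, we write $\mu(x,z)$ for
$(\mu_{\star,\#}\circ_\star x)\circ_\# z$. A Hopf structure on an
operad $\mathcal{P}$ is a coassociative morphism of operads
$\mathcal{P}\to\mathcal{P}\otimes\mathcal{P}$.

\textit{Trees} are rooted, binary and not planar, with the root at the
bottom. A \textit{forest} $F$ on $I$ is a set of trees whose leaves,
taken together, are labeled bijectively by $I$. Its set of inner
vertices is $V(F)$. The tree with branches $T_1$ and $T_2$ above its
lowest inner vertex is denoted by $T_1\vee T_2$.

\subsection{Composition and coproduct}

Let $G(I)$ be the exterior algebra on symbols $y_{i,j}=-y_{j,i}$ of
degree $1$, for $i\neq j$ in $I$. Up to sign, its nonzero monomials
correspond to the simple graphs with vertex set $I$. It has its usual
coassociative and cocommutative coproduct $\Delta$, the morphism of
algebras such that $\Delta(y)=y\otimes 1+1\otimes y$ for all $y$ of
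degree $1$. For disjoint subsets $A$ and $B$ of $I$, put
\begin{equation*}
  y_{A,B}=\sum_{a\in A,\ b\in B} y_{a,b}.
\end{equation*}

For $x\in G(I\sqcup\{\star\})$ and $z\in G(J)$, define
\begin{equation*}
  x\circ_\star z=\sigma(x)\,z \quad\in G(I\sqcup J),
\end{equation*}
where $\sigma$ is the \textit{substitution} of $J$ for $\star$: the
morphism of algebras which sends $y_{i,\star}$ to $y_{\{i\},J}$ and
fixes the symbols not involving $\star$.

\begin{prop}
  \label{ambient}
  With these maps, $G$ is a cocommutative Hopf operad.
\end{prop}
\begin{proof}
  The unit is $1\in G(\{i\})$, and all the maps commute with
  relabeling. Substituting $J$ for $\star$ and then $K$ for $\#\in J$
  amounts to substituting $(J\setminus\{\#\})\sqcup K$ for $\star$.
  This gives the axiom for nested compositions. Substitutions for two
  distinct inputs of $x$ commute, so $(x\circ_\star z)\circ_\# u$ and
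  $(x\circ_\# u)\circ_\star z$ then differ only by the exchange of the
  factors $z$ and $u$. This gives the axiom for parallel compositions.

  The composition of $X$ and $Z$ in $G\otimes G$ is the product
  $(\sigma\otimes\sigma)(X)\,Z$. One has
  $\Delta\sigma=(\sigma\otimes\sigma)\Delta$ in degree $1$, hence in
  all degrees. Therefore
  $\Delta(x\circ_\star z)=\Delta(x)\circ_\star\Delta(z)$.
\end{proof}

Consider the elements $E_{i,j}=1$ and $\Omega_{i,j}=y_{i,j}$ of
$G(\{i,j\})$. For $x\in G(I)$ and $z\in G(J)$, the definition gives
\begin{equation}
  \label{binary}
  E(x,z)=x\,z,\qquad \Omega(x,z)=y_{I,J}\,x\,z.
\end{equation}

\subsection{Forests as exterior products}

An \textit{orientation} of a set $\{v_1,\dots,v_k\}$ is one of the two
elements $\pm v_1\wedge\dots\wedge v_k$ (that is, $\pm1$ if $k=0$). A
\textit{local orientation} of a forest $F$ at an inner vertex $v$ is
an ordering of the two branches above $v$. The sets of leaves of the
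first and second branch are then called $A_v$ and $B_v$. An
\textit{oriented forest} $o\otimes F$ is a forest with an orientation
$o$ of $V(F)$ and a local orientation at each inner vertex. Reversing
any one of these orientations multiplies $o\otimes F$ by $-1$.

Put $y_v=y_{A_v,B_v}$. For an orientation
$o=\pm v_1\wedge\dots\wedge v_k$ of any subset of $V(F)$, put
\begin{equation*}
  y_F(o)=\pm\, y_{v_1}\cdots y_{v_k},
\end{equation*}
with the same sign. When this subset is $V(F)$ itself, $y_F(o)$
depends on the orientations exactly as $o\otimes F$ does. It is then
written $y_F$ if its sign does not matter. For trees $T_1$ on $A$ and
$T_2$ on $B$, and forests $F_1$, $F_2$ on disjoint sets, one has
\begin{equation}
  \label{build}
  y_{T_1\vee T_2}=\pm\, y_{A,B}\,y_{T_1}y_{T_2},\qquad
  y_{F_1\sqcup F_2}=\pm\, y_{F_1}y_{F_2}.
\end{equation}

\subsection{Linear independence}

To avoid confusion with binary trees, an acyclic graph with vertex set
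$I$ and $p$ connected components is called a \textit{$p$-graph} on $I$.

\begin{lemma}
  \label{kernel}
  Let $|I|\geq 2$ and let $\varphi$ be a function from the $2$-graphs
  on $I$ to $\QQ$. Assume that
  \begin{equation}
    \label{vanish}
    \sum_{e\text{ edge of }t}\varphi(t-e)=0
  \end{equation}
  for every $1$-graph $t$ on $I$. Then $\varphi=0$.
\end{lemma}
\begin{proof}
  By induction on $|I|$, the case $|I|=2$ being clear. Let $i,j,k$ be
  distinct elements of $I$. Given a $1$-graph $t$ on
  $I\setminus\{k\}$, subtract the equations (\ref{vanish}) for $t+ik$
  and $t+jk$. The terms where $k$ is isolated cancel. What remains is
  (\ref{vanish}) for the function
  $g\mapsto\varphi(g+ik)-\varphi(g+jk)$ on the $2$-graphs on
  $I\setminus\{k\}$, which is therefore zero. So $\varphi$ does not
  change when a vertex of valence $1$ is detached and attached
  elsewhere.

  Suppose that a $2$-graph separates $a$ from $b$. Move all the other
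  vertices so that they are attached to $a$, in order of decreasing
  distance from $\{a,b\}$. Each has valence $1$ when its turn comes.
  The result is the star with center $a$ on $I\setminus\{b\}$, with
  $b$ isolated. Hence $\varphi$ has the same value on all $2$-graphs
  separating $a$ from $b$.

  Now any two $2$-graphs $g$ and $g'$ separate a common pair. Indeed,
  the pairs separated by $g$ form a connected graph on $I$, so one of
  them joins the two components of $g'$. Thus $\varphi$ is constant,
  and (\ref{vanish}) gives $\varphi=0$.
\end{proof}

\begin{prop}
  \label{free}
  The elements $y_F$, for $F$ a forest on $I$, are linearly
  independent.
\end{prop}
\begin{proof}
  By induction on $|I|$, the case $|I|=1$ being clear. For a partition
  $\pi$, let $M_\pi$ be the span of the monomials of the acyclic
  graphs whose components are the blocks of $\pi$. These spaces are in
  direct sum, and multiplication identifies $M_\pi$ with the tensor
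  product of the $M_{\{A\}}$ for $A\in\pi$. By (\ref{build}), $y_F$
  lies in $M_\pi$, where $\pi$ is given by the trees of $F$. The
  induction hypothesis therefore settles the case of forests with at
  least two trees.

  There remain the trees. Order the blocks of each partition
  $\{A,B\}$ of $I$ in some way, and let
  \begin{equation*}
    U:\bigoplus_{\{A,B\}} M_{\{A,B\}}\longrightarrow M_{\{I\}}
  \end{equation*}
  be left multiplication by $y_{A,B}$ on each summand. As $U$ sends
  $y_{T_1\sqcup T_2}$ to $\pm y_{T_1\vee T_2}$, it is enough to show
  that $U$ is injective.

  This is Lemma \ref{kernel}, once the monomials are suitably signed.
  Let $(\epsilon_i)$ be the canonical basis of $\QQ^I$. Associate to
  $y_{i,j}$ the vector $\epsilon_j-\epsilon_i$, and orient the
  hyperplane spanned by these vectors. The factors of a monomial of a
  $1$-graph $t$ give an ordered basis of this hyperplane. Multiplying
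  the monomial by the sign of this basis gives an element $m_t$ which
  depends only on $t$. Let now $m_g$ be a monomial of a $2$-graph $g$
  with components $A$ and $B$. The vectors $\epsilon_b-\epsilon_a$,
  for $a\in A$ and $b\in B$, are all congruent modulo the vectors of
  the edges of $g$. So $y_{a,b}\,m_g=\pm m_{g+ab}$ with a sign
  independent of $a$ and $b$, which can be absorbed in $m_g$. Then
  \begin{equation*}
    U\Big(\sum_g\varphi(g)\,m_g\Big)
    =\sum_t\Big(\sum_{e\text{ edge of }t}\varphi(t-e)\Big)m_t,
  \end{equation*}
  and the lemma applies.
\end{proof}

\section{The Bessel operad as a suboperad}

\subsection{Basis and composition}

The operad $\bess$ has a symmetric generator $E_{i,j}$ of degree $0$
and an antisymmetric generator $\Omega_{i,j}$ of degree $1$, subject to
\begin{align}
  \label{assoc}
  E_{i,\star}\circ_\star E_{j,k}&=E_{k,\star}\circ_\star E_{i,j},\\
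  \label{leibniz}
  \Omega_{i,\star}\circ_\star E_{j,k}&=
  E_{j,\star}\circ_\star\Omega_{i,k}+E_{k,\star}\circ_\star\Omega_{i,j}.
\end{align}

\begin{prop}
  \label{basis}
  Sending $E$ and $\Omega$ to the elements of $G$ with the same names
  defines an injective morphism of operads from $\bess$ to $G$. The
  $y_F$ form a basis of its image.
\end{prop}
\begin{proof}
  In $G$, the relations read $1=1$ and
  $y_{\{i\},\{j,k\}}=y_{i,k}+y_{i,j}$. So the morphism exists.

  By (\ref{assoc}), the commutative product $E$ is associative. A
  forest $F$ thus defines, up to sign, an element $b_F$ of $\bess$: put
  $\Omega$ at each inner vertex and multiply the trees using $E$. The
  span of the $b_F$ contains the unit and is stable under $E(\,,)$. By
  (\ref{leibniz}) and antisymmetry, $\Omega$ is a derivation of the
  product in each argument, so this span is also stable under
  $\Omega(\,,)$. Hence the $b_F$ span $\bess$. By (\ref{binary}) and
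  (\ref{build}), their images are the $\pm y_F$, which are independent
  by Prop.~\ref{free}.
\end{proof}

From now on, $\bess$ is regarded as a suboperad of $G$, and the
oriented forest $o\otimes F$ is identified with $y_F(o)$.

For forests $F_1$ on $I$ and $F_2$ on $J$, let $F_1\vee F_2$ be the
sum of the forests obtained from $F_1\sqcup F_2$ by joining a tree of
$F_1$ (as first branch) and a tree of $F_2$ at a new vertex $v$.

\begin{prop}
  \label{action}
  The generators act on oriented forests by
  \begin{align*}
    E(o_1\otimes F_1,\,o_2\otimes F_2)
    &=(o_1\wedge o_2)\otimes(F_1\sqcup F_2),\\
    \Omega(o_1\otimes F_1,\,o_2\otimes F_2)
    &=(v\wedge o_1\wedge o_2)\otimes(F_1\vee F_2).
  \end{align*}
\end{prop}
\begin{proof}
  This is (\ref{binary}), since $y_{I,J}=\sum y_{A,B}$, where $A$ and
  $B$ run over the sets of leaves of the trees of $F_1$ and of $F_2$.
\end{proof}

\subsection{Comparison with the original conventions}

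This paragraph only translates the notation of \cite{bessel}, and is
not used in the proofs.

There, $\bess$ is introduced as the suspension $\Det\otimes\mathcal{B}$
of the operad $\mathcal{B}$ with an odd antisymmetric generator $e$,
an even symmetric generator $\omega$, and the relations
\begin{equation*}
  e_{i,\star}\circ_\star e_{j,k}=e_{k,\star}\circ_\star e_{i,j},\qquad
  \omega_{i,\star}\circ_\star e_{j,k}
  =e_{j,\star}\circ_\star\omega_{i,k}-e_{k,\star}\circ_\star\omega_{i,j}.
\end{equation*}
It is then regraded by the number of $\omega$, without change of
parity. With $E_{i,j}=(j\wedge i)\otimes e_{i,j}$ and
$\Omega_{i,j}=(i\wedge j)\otimes\omega_{i,j}$, the relations
(\ref{assoc}) and (\ref{leibniz}) are these two relations tensored by
$i\wedge k\wedge j$. As suspension carries presentations to
presentations, this is the same operad. That $\mathcal{B}$ comes from
a distributive law means that forests form a basis, which is
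Prop.~\ref{basis}.

The inner orientations of \cite{bessel} consist of a cyclic order at
each inner vertex, to be read as (lower edge, first branch, second
branch), and of a global orientation with an auxiliary letter $R$, to
be read as $R\wedge o$. One has
\begin{align*}
  (R_1\wedge o_1)\wedge r\wedge(R_2\wedge o_2)
  &=(R_1\wedge r\wedge R_2)\wedge o_1\wedge o_2,\\
  (-1)^{|V(F_1)|}(R_1\wedge o_1)\wedge(R_2\wedge o_2)
  &=(R_1\wedge R_2)\wedge o_1\wedge o_2.
\end{align*}
So the replacement rules $R_1\wedge r\wedge R_2=R$ and
$R_1\wedge R_2=R\wedge v$ used there give our $o_1\wedge o_2$ and
$v\wedge o_1\wedge o_2$. These rules fix the signs of all oriented
forests, once the one-leaf tree oriented by $R$ is taken to be the
unit, as the coproduct formula on one leaf requires.

\section{The coproduct of $\bess$}

\subsection{Definition by restriction}

\begin{prop}
  \label{hopf}
  There is a unique Hopf structure on $\bess$ such that
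  \begin{equation*}
    \Delta(E)=E\otimes E,\qquad
    \Delta(\Omega)=\Omega\otimes E+E\otimes\Omega.
  \end{equation*}
  It is cocommutative, the projection on degree $0$ is a counit, and
  the forest without inner vertex is grouplike.
\end{prop}
\begin{proof}
  These formulas hold in $G$. By Prop.~\ref{ambient}, the coproduct of
  $G$ therefore maps the suboperad $\bess$ generated by $E$ and
  $\Omega$ into $\bess\otimes\bess$. The other properties are
  inherited from exterior algebras, and uniqueness holds because $E$
  and $\Omega$ generate.
\end{proof}

\subsection{The poset and partial products}

Let $F$ be a locally oriented forest on $I$ and let $V\subseteq V(F)$.
Define $\gamma(F,V)$ as the set of forests $F'$ on $I$ whose inner
vertices can be named bijectively by $V$, and locally oriented, in
such a way that
\begin{equation}
  \label{order}
  A'_v\subseteq A_v\quad\text{and}\quad B'_v\subseteq B_v
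  \qquad\text{for all }v\in V,
\end{equation}
where the primes refer to $F'$. The names and local orientations are
then unique, because $v$ is the vertex where the paths to the root
from any $a\in A'_v$ and $b\in B'_v$ meet in $F$. One writes
$F'\leq F$ if $F'\in\gamma(F,V)$ for some $V$.

\smallskip

Remark: This is the order of \cite{bessel,biagioli}, where one asks
for a continuous map $F'\to F$ which is increasing towards the root,
fixes the leaves, sends inner vertices injectively to inner vertices,
and is injective on each tree. Such a map sends the two branches at a
vertex into distinct branches at its image, which gives (\ref{order}).
Conversely, given (\ref{order}), map the edges along the descending
paths of $F$. The two branches at each vertex go into distinct
branches, so the map is injective on each tree. This last condition is
stated in \cite{biagioli} but not in the preprint version of
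\cite{bessel}. Without it, $(1\vee2)\sqcup3$ would be counted at both
vertices of $(1\vee2)\vee3$.

\smallskip

For an orientation $o$ of $V$, let $o\otimes\gamma(F,V)$ be the sum of
the $o\otimes F'$ for $F'$ in $\gamma(F,V)$, with the local
orientations given by (\ref{order}). The removal of a lowest vertex in
the next proof is the idea behind \cite[Lemma 3.2]{bessel}.

\begin{lemma}
  \label{partial}
  One has $y_F(o)=o\otimes\gamma(F,V)$.
\end{lemma}
\begin{proof}
  By induction on $|V|$, the case $V=\emptyset$ being clear. Choose
  $v\in V$ with no other element of $V$ on its path to the root. Put
  $W=V\setminus\{v\}$ and $o=v\wedge\bar{o}$.

  Let $H\in\gamma(F,W)$. The set of leaves of a tree of $H$ is a
  singleton or is contained in $A_w\sqcup B_w$ for some $w\in W$. By
  the choice of $v$, it is contained in $A_v$, contained in $B_v$, or
  disjoint from both. Hence $y_v=\sum y_{A,B}$, where $A\subseteq A_v$
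  and $B\subseteq B_v$ run over sets of leaves of trees of $H$. By
  induction,
  \begin{equation*}
    y_F(o)=\sum_H y_v\,y_H(\bar{o})
    =\sum_{H,A,B} y_{A,B}\,y_H(\bar{o})
    =\sum_{H,A,B} o\otimes H_{A,B},
  \end{equation*}
  where $H_{A,B}$ is $H$ with its trees on $A$ and $B$ joined at a new
  vertex named $v$.

  Each $H_{A,B}$ belongs to $\gamma(F,V)$. Conversely, in any
  $F'\in\gamma(F,V)$, the vertex $v$ is the lowest inner vertex of its
  tree, since by (\ref{order}) a vertex below $v$ in $F'$ would be
  below $v$ in $F$. Removing $v$ gives the only triple $(H,A,B)$ such
  that $F'=H_{A,B}$.
\end{proof}

\subsection{The coproduct of a forest}

\begin{prop}
  \label{formula}
  For every oriented forest $o\otimes F$, one has
  \begin{equation*}
    \Delta(o\otimes F)=\sum_{V(F)=V'\sqcup V''}
    \big(o'\otimes\gamma(F,V')\big)\otimes
    \big(o''\otimes\gamma(F,V'')\big),
  \end{equation*}
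  where $o'$ and $o''$ are orientations of $V'$ and $V''$ such that
  $o'\wedge o''=o$.
\end{prop}
\begin{proof}
  One can assume that $o=v_1\wedge\dots\wedge v_k$. The $y_v$ have
  degree $1$, so
  \begin{equation*}
    \Delta(o\otimes F)
    =\prod_{p=1}^k (y_{v_p}\otimes1+1\otimes y_{v_p})
    =\sum_{V(F)=V'\sqcup V''} y_F(o')\otimes y_F(o'').
  \end{equation*}
  Apply Lemma \ref{partial} to both factors.
\end{proof}

For example, the tree $(1\vee2)\vee3$ with its upper vertex taken
first is $x=y_{1,2}(y_{1,3}+y_{2,3})$, and
\begin{equation*}
  \Delta(x)=x\otimes1+y_{1,2}\otimes(y_{1,3}+y_{2,3})
  -(y_{1,3}+y_{2,3})\otimes y_{1,2}+1\otimes x.
\end{equation*}

\section{The dual algebras}

Oriented forests will also denote the elements of the dual basis of
$\bess^*(I)$. Define a product on this space by
$(f\times g)(x)=\sum f(x')g(x'')$, where
$\Delta(x)=\sum x'\otimes x''$. As no Koszul sign is inserted, this is
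the product called the opposite of the dual product in \cite{bessel}.

\begin{prop}
  \label{dual}
  In $\bess^*(I)$, one has
  \begin{equation*}
    (o_1\otimes F_1)\times(o_2\otimes F_2)
    =\sum (o_1\wedge o_2)\otimes F.
  \end{equation*}
  The sum runs over the forests $F$ on $I$ together with a
  decomposition $V(F)=V_1\sqcup V_2$ such that $F_1\in\gamma(F,V_1)$
  and $F_2\in\gamma(F,V_2)$. All orientations are transported to $F$
  by (\ref{order}).
\end{prop}
\begin{proof}
  Evaluate both sides on an oriented forest, using
  Prop.~\ref{formula}.
\end{proof}

The $y_{i,j}$ are the forests with one inner vertex. Let $Y_{i,j}$ be
the corresponding elements of $\bess^*(I)$. The following statement
answers Question~1 of \cite{bessel}.

\begin{prop}
  The algebra $\bess^*(I)$ is generated by the $Y_{i,j}$.
\end{prop}
\begin{proof}
  The algebra dual to the coalgebra $G(I)$ is the exterior algebra on
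  the linear forms dual to the $y_{i,j}$. Restriction to the
  subcoalgebra $\bess(I)$ is a surjective morphism of algebras, which
  sends these forms to the $Y_{i,j}$.
\end{proof}

\end{document}
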